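\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ok}{{\overline k}}
\newcommand{\oh}{\overline h}
\newcommand{\oL}{\overline L}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\LAlb}{LAlb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
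\DeclareMathOperator{\spec}{spec}
\newcommand{\oLAlb}{\overline{\LAlb}{}}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Deligne conjecture for non-effective motives]{The derived Deligne conjecture for non-effective motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic cycles, Voevodsky motives, 1-motives, Hodge theory.}
\subjclass[2020]{Primary 14F42, 14C25; Secondary 14C30.}

\begin{abstract}
We extend the integral motivic Albanese functor from effective Voevodsky motives to all geometric motives. For the extended functor we prove the derived integral Deligne conjecture on 1-motives, which Vologodsky established in the effective case. For a general motive, singular homology is replaced by a truncated Bloch--Ogus homology.
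\end{abstract}

\maketitle

\section{Introduction}

\subsection{Effective motives.}
Let $k$ be a subfield of $\bC$, and let $DM^{\eff}_{\gm}(k)\subset DM_{\gm}(k)$ be the categories of effective and of all geometric motives with integral coefficients. We write $\cD(k)$ for the bounded derived category of the category $\cM_1(k)$ of 1-motives. The exact structure is that of \cite{vo2}: a sequence is exact if its weight graded pieces are split exact over $\ok$. Vologodsky (\cite{vo2}, Th.~1, 2) constructed an Albanese functor $\LAlb: DM^{\eff}_{\gm}(k)\to \cD(k)$ and an isomorphism
\begin{equation}\label{old}
T\circ \LAlb\simeq \oLAlb\circ \hat R.
\end{equation}
Here $T$ is the Hodge realization of 1-motives, $\hat R$ is the Hodge realization enriched with an integral weight filtration, and $\oLAlb$ is the derived functor of the maximal 1-motivic quotient $H\mapsto H_{\leq 1}$. This is a derived and integral form of a conjecture of Deligne (\cite{d}, 10.4.1). The rational form is in \cite{bk} and \cite{vo1}, and earlier results on the cohomology of varieties are in \cite{brs} and \cite{ra}.

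The purpose of this paper is to remove the effectivity assumption from (\ref{old}). To see what this assumption excludes, let $X$ be a smooth projective variety. The motive $M(X)^*(p)$, which computes $H^*(X,\bZ(p))$, is effective only for $p\geq \dim X$, and Cartier duality takes care of $p\leq 1$. The other twists carry the algebraic cycles of intermediate codimension.

\subsection{The effective realization.}
Two things go wrong for non-effective motives. First, $\LAlb$ cannot be defined as a left adjoint, because already $\Hom(\bZ(-1)[-1],\bZ)=k^*$ is too large. Second, the Hodge realization $R$ has no functorial effective part of finite rank (Remark \ref{clemens}). We therefore allow inductive limits, and we replace $R$ by a triangulated functor
$$R^{\eff}: DM_{\gm}(k)\to \Ind D^b(MHS)$$
whose homology objects are inductive limits of effective Hodge structures. For a smooth variety $X$ its underlying complex is given by
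\begin{equation}\label{bo}
R^{\eff}(M(X)^*(p))=R\Gamma_{\Zar}(X_\bC,\tau_{\leq p}R\pi_*\bZ(p)),
\end{equation}
where $\pi$ is the map from the analytic site to the Zariski site. There is a morphism $R^{\eff}\to R$. It is an isomorphism on effective motives, and on the complex (\ref{bo}) it is an isomorphism in degrees $\leq p$. In degree $2p$ the cohomology of (\ref{bo}) is the group of cycles of codimension $p$ modulo algebraic equivalence (\cite{bo}).

\subsection{The Albanese functor of an arbitrary motive.}
Put $V_n(U)=M(U)^*(n)[n]$. Let $\cL\subset DM_{\gm}(k)$ be the smallest full subcategory that is closed under extensions and under the shift $[-1]$, and that contains the effective motives and the motives $V_n(X)$ with $X$ smooth projective and $n\in\bZ$. It contains $V_n(U)$ for every variety $U$.

In Theorem \ref{th1} we attach to each $V\in\cL$ two bounded complexes of 1-motives. The first, $L(V)$, is defined over $k$ in terms of morphisms of \'etale motives from $V$ to 1-motives. The second, $\oL(V)$, is defined in the same way in terms of Hodge structures. We prove that the second is the Hodge realization of the first. Neither functor is exact. We obtain exact functors on the whole of $DM_{\gm}(k)$ by Zariski localization:
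$$\LAlb^+(V_n(X))=R\Gamma_{\Zar}\big(X,\ U\mapsto L(V_n(U))\big)\in\Ind \cD(k),$$
and $\oLAlb^+$ is obtained likewise from $\oL$. The definition of $\LAlb^+$ does not involve the embedding $k\subset\bC$.

Our main result, Theorem \ref{mth}, says that
\begin{equation}\label{new}
T\circ\LAlb^+\simeq \oLAlb^+ \quad\text{on } DM_{\gm}(k),
\end{equation}
with integral coefficients, and that on effective motives the two sides of (\ref{new}) are the two sides of (\ref{old}). With rational coefficients (\ref{new}) becomes a commutative diagram
\begin{equation}\label{diag}
\xymatrix@C=4pc{
DM_{\gm}(k)\ar[r]^{\LAlb^+_\bQ}\ar[d]_{R^{\eff}_\bQ} & \Ind D^b(\cM_1(k)\otimes\bQ)\ar[d]^{T}\\
\Ind D^b(MHS^\bQ_{\eff})\ar[r]^{(-)_{\leq 1}} & \Ind D^b(MHS^\bQ_1).
}
\end{equation}
Thus the 1-motivic quotient of each rational cohomology group of (\ref{bo}) has a purely algebraic construction, for every degree and every twist (Corollary \ref{cor}).

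\subsection{Relation to earlier work.}
The idea of truncating $\Hom$ complexes on Chow motives and extending the result by Bondarko's weight structure is taken from \cite{vo2}, whose two theorems we use. The use of \'etale motives to get around the failure of the integral Hodge conjecture follows Rosenschon and Srinivas \cite{rs}. Barbieri-Viale \cite{b} studied Hodge structures on Bloch--Ogus groups and proposed to attach algebraic 1-motives to cycles of any codimension. Ayoub and Barbieri-Viale \cite{abv} defined higher Picard and Albanese sheaves in a different way, by means of the effective internal $\Hom$. Suslin's conjecture (see \cite{fhw}) predicts that (\ref{bo}) computes morphic cohomology. We use no conjectures. What we do not prove is explained in Remark \ref{limits}.

\section{Some homological algebra.}

\subsection{Generalities.}\label{gen}
We work with stable $\infty$-categories. A functor is \emph{additive} if it preserves finite direct sums. Lower indices are homological and upper ones cohomological, except that $\tau_{\leq p}R\pi_*$ has its usual meaning. A variety is a separated $k$-scheme of finite type, and $MHS$ is the category of polarizable mixed $\bZ$-Hodge structures. We use the following facts.

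\begin{enumerate}[(i)]
\item Chow motives form the heart of a bounded weight structure on $DM_{\gm}(k)$ (\cite{bon}, \S 6). Hence an additive functor from the full subcategory of Chow motives to a stable category extends uniquely to an exact functor on $DM_{\gm}(k)$, and the same holds for morphisms of functors (\cite{so}; cf.\ \cite{vo2}, \S 2.3).

\item A 1-motive $[\Lambda\to G]$, with $\Lambda$ in degree $0$, defines a geometric \'etale motive. For $k=\ok$ the groups $\Hom_{\et}(M,M'[i])$ are the $\Ext$ groups of 1-motives with torsion (\cite{bk}). Moreover $\cD(\ok)\otimes\bQ$ is the derived category of the abelian category $\cM_1(\ok)\otimes\bQ$. It is a full subcategory of the category of rational motives and contains the motives of curves (\cite{o}). The exact category $\cM_1(\ok)$ has homological dimension $1$ (\cite{vo2}, Prop.~4.4).

\item There is an exact tensor functor $R$ from geometric \'etale motives to $D^b(MHS)$ which computes the homology of varieties. One may take the realization in Nori motives (\cite{cg}, \cite{rt}) followed by their Hodge realization. We write $H_i(V)=H_i(RV)$. On 1-motives $R$ is Deligne's functor $T$ (\cite{vo1}).\footnote{This does not depend on the construction of $R$. Both Hodge structures live on the lattice $\Lambda\times_{G}\operatorname{Lie}G$, and both are quotients of the first homology of $G$ relative to a finite set mapping to $G$.} By means of $T$ we identify $\cM_1(\bC)$ with the category $MHS_1$ of torsion free Hodge structures of type $\{(0,0),(0,-1),(-1,0),(-1,-1)\}$ (\cite{d}, 10.1). The category $\cM_1(\ok)$ is a full subcategory of $\cM_1(\bC)$. It contains every 1-motive isogenous to a subquotient of one of its objects.

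\item Let $k=\ok$ and let $V,V'$ be geometric \'etale motives. Both morphisms
$$\RHom_{\et}(V,V')\to \RHom_{MHS}(RV,RV')\to \RHom_\bZ(RV,RV')$$
are isomorphisms modulo every $m\geq 1$. This follows from rigidity (\cite{cd}), the comparison of \'etale and singular cohomology, and Beilinson's description of $\RHom_{MHS}$ (\cite{be}). So the cones are complexes of $\bQ$-vector spaces. In particular, \emph{the map from $H^0$ of either of the first two complexes to $H^0$ of the third has divisible kernel and torsion free cokernel}. Also, $MHS$ has homological dimension $1$, and $\Ext^1(H,H')_\bQ=0$ if $H,H'$ are pure of weights $w\leq w'$ (\cite{be}).
\end{enumerate}

A mixed $\bQ$-Hodge structure is called \emph{negligible} if its weights are $\leq -2$ and its graded piece of weight $-2$ has no summand $\bQ(1)$. Such structures form a Serre subcategory, and they have no nonzero maps to or from objects of $MHS_1^\bQ$. On effective $\bQ$-Hodge structures the functor $H\mapsto H_{\leq 1}$ is exact, and the kernel of $H\to H_{\leq 1}$ is negligible.

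\begin{lm}\label{inL}
For every variety $X$ and every $n\in\bZ$ one has $V_n(X)\in\cL$.
\end{lm}
\begin{proof}
A smooth divisor $Z$ in a smooth variety $U$ gives a Gysin triangle $V_n(U)\to V_n(U-Z)\to V_{n-1}(Z)$. This proves the lemma for smooth quasi-projective varieties, by induction on the number of boundary components of a projective compactification with strict normal crossings. In general we may assume $X$ reduced. Choose a proper map $\tilde X\to X$ with $\tilde X$ smooth and quasi-projective, which is an isomorphism outside closed subsets $E\to Z$ of smaller dimension. Then use the triangle $V_n(E)[-1]\to V_n(X)\to V_n(\tilde X)\oplus V_n(Z)$ and induction on the dimension.
\end{proof}

\subsection{Functors on 1-motives.}\label{sheaves}
Let $\cF=\cF(k)=\Ind(\cD(k)^{op})$ be the category of exact functors from $\cD(k)$ to spectra. For $N\in \cD(k)$ the functor $y_N=\RHom(N,-)$ is a compact object of $\cF$, and we call such functors \emph{representable}.

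By \cite{bckw}, \S 7.4, an object of $\cF$ is the same as a functor on $\cM_1(k)$ which takes short exact sequences to fiber sequences. Equivalently, it is an additive sheaf on $\cM_1(k)^{op}$ for the topology whose coverings are the admissible monomorphisms $M\to M'$. Hence $\cF$ has a $t$-structure whose heart consists of the left exact functors $\cM_1(k)\to Ab$, which we call \emph{sheaves}. We recall its properties.

The object $\cH^iF$ is the sheaf associated with $M\mapsto H^iF(M)$. It vanishes if and only if every class in every $H^iF(M)$ is \emph{effaceable}, i.e., is killed by some admissible monomorphism $M\to M'$. One has $F\in\cF^{\geq 0}$ if and only if $H^iF(M)=0$ for all $i<0$ and all $M\in\cM_1(k)$. The functors $y_M$, $M\in\cM_1(k)$, are sheaves and generate $\cF^{\leq 0}$. Therefore every object of $\cF^{\leq 0}$ is a filtered colimit of functors $y_K$, where $K$ is an iterated extension of objects $M[-i]$ with $i\geq 0$. Finally, for $k=\ok$ the functor $M\mapsto y_M\otimes\bQ$ from $\cM_1(k)\otimes\bQ$ to sheaves is exact.

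\subsection{Localization.}
The following construction turns an additive functor on $\cL$ into an exact functor on all motives.

\begin{pr}\label{loc}
Let $\cC$ be a small stable category, and let $\Phi:\cL\to\cC$ be an additive functor. Put $\Phi_n(U)=\Phi(V_n(U))$. There is an exact functor $\Phi^+:DM_{\gm}(k)\to\Ind\cC$ such that $\Phi^+(V_n(X))=R\Gamma_{\Zar}(X,\Phi_n)$ for smooth $X$. It has the following properties.
\begin{enumerate}[(a)]
\item The formation of $\Phi^+$ is functorial in $\Phi$ and commutes with exact functors $\cC\to\cC'$. If $\Phi$ is the restriction of an exact functor on $DM_{\gm}(k)$, then $\Phi^+$ is that functor.
\item Let $\alpha:\Phi\to\Psi$ be a morphism. Assume that every integral variety has a smooth dense open subset $U$ such that $\alpha$ is an isomorphism on $V_{\dim U}(U)$. Then $\alpha^+$ is an isomorphism on $DM^{\eff}_{\gm}(k)$.
\end{enumerate}
\end{pr}
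\begin{proof}
Each $\Phi_n$ is a homotopy invariant presheaf with transfers on smooth varieties, with values in $\Ind\cC$. Since $V_{n+1}(U\times\bG_m)=V_{n+1}(U)\oplus V_n(U)$, the contraction $(\Phi_{n+1})_{-1}$ is $\Phi_n$. Let $a\Phi_n$ be the Nisnevich sheafification.

The functors $\RHom(C,-)$, $C\in\cC$, detect isomorphisms and commute with sheafification. They take $\Phi_n$ to complexes of ordinary presheaves with transfers whose cohomology is homotopy invariant. So Voevodsky's theorems apply (\cite{mvw}, Lectures 22--24): $a\Phi_n$ is a homotopy invariant presheaf with transfers, it is also the Zariski sheafification, and $a$ commutes with contraction. Hence $a\Phi_n$ extends to a contravariant exact functor $A_n$ on $DM^{\eff}_{\gm}(k)$, and $A_{n+1}(V(1)[1])\simeq A_n(V)$ naturally in $V$.

The category $DM_{\gm}(k)$ is the colimit of copies of $DM^{\eff}_{\gm}(k)$ along the functor $(1)[1]$. Thus the $A_n$ define a contravariant exact functor $V(-n)[-n]\mapsto A_n(V)$ on $DM_{\gm}(k)$. We let $\Phi^+$ be its composition with duality. Part (a) is clear from the construction, because for an exact $\Phi$ the $\Phi_n$ are already sheaves.

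It suffices to prove (b) for $M(X)=V_d(X)[d]$, where $X$ is smooth and projective of dimension $d$. Let $\cH_n$ be the $i$-th cohomology sheaf of $\RHom(C,\cone(\Phi_n\to\Psi_n))$, for some $i$ and $C\in\cC$. The restriction of $\cH_d$ to $X$ has a Gersten resolution (\cite{mvw}, 24.11), whose term at a point $x$ of codimension $c$ is
$$(\cH_d)_{-c}(k(x))=\cH_{d-c}(k(x)).$$
The field $k(x)$ has transcendence degree $d-c$, so this group vanishes by our assumption. Therefore $\alpha^+$ is an isomorphism on $V_d(X)$.
\end{proof}

\section{Morphisms to 1-motives.}

\subsection{Truncated $\Hom$ complexes.}\label{hom}
Let $P$ be a Chow motive and $M$ a 1-motive over $k$. Let $E(P,M)$ be the complex of \'etale sheaves on $\spec k$ associated with $k'\mapsto\RHom_{\et}(P_{k'},M_{k'})$. Its stalk is the same $\RHom$ taken over $\ok$ (\cite{cd}, \S 6.3). The weight filtration of $M$ gives a filtration of $E(P,M)$ with graded pieces
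$$E^q=E(P,\operatorname{Gr}^W_{-q}M),\qquad q=0,1,2.$$
Rationally $\operatorname{Gr}^W_{-q}M[q]$ is a Chow motive over $\ok$. Hence $H^iE^q$ is torsion for $i>q$.

Recall Beilinson's $t$-structure on filtered complexes (\cite{bms}, \S 5.1). Its truncation $\tau_B^{\leq n}$ replaces $E^q$ by $\tau^{\leq q+n}E^q$, and its first cohomology object is the complex
$$H^1E^0\to H^2E^1\to H^3E^2.$$
The first differential is zero. Indeed, its source is torsion, and it is induced by a homomorphism from a lattice to an abelian variety, which over $\ok$ is divisible by every integer. So $H^1E^0$ is a subcomplex. Let $E^\natural(P,M)$ be its preimage in $\tau^{\leq 1}_BE(P,M)$. Its graded pieces are $\tau^{\leq\max(q,1)}E^q$.\footnote{For effective $P$ one has $H^1E^0=0$. We keep this group in order to split off the torsion of the N\'eron--Severi group in Lemma \ref{gens}.}

Exact sequences of 1-motives split on the graded pieces over $\ok$, so $E^\natural(P,-)$ takes them to fiber sequences. Thus
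$$h_P=R\Gamma_{\et}(\spec k,E^\natural(P,-))$$
is an object of $\cF(k)$. The same truncation of $\RHom_{MHS}(RP,T(-))$ gives an object $\oh_P$ of $\cF(\bC)$. By \S\ref{gen}(i) we obtain contravariant exact functors $V\mapsto h_V$ and $V\mapsto\oh_V$ on $DM_{\gm}(k)$, together with morphisms
\begin{equation}\label{cmp}
h_V(N)\to \oh_V(N_\bC)\to\RHom_{MHS}(RV,TN).
\end{equation}
Truncation does nothing after tensoring with $\bQ$. Hence $\oh_V\otimes\bQ=\RHom(RV_\bQ,T(-)_\bQ)$ and, for $k=\ok$, $h_V\otimes\bQ=\RHom(V_\bQ,(-)_\bQ)$.

\begin{lm}\label{effective}
For effective $V$ there are natural isomorphisms $h_V\simeq y_{\LAlb V}$ and $\oh_V\simeq y_{\oLAlb\hat RV}$, and (\ref{cmp}) induces the isomorphism (\ref{old}).
\end{lm}
\begin{proof}
Let $X$ be smooth and projective over $\ok$, and let $M$ be pure of weight $-q$. The Nisnevich cohomology $H^i(X,M)$ vanishes for $i>q$ and agrees with the \'etale one for $i\leq q$. Also $H^1_{\et}(X,\bZ)=0$ and $\Hom(RM(X),\bZ[1])=0$. Therefore $h_V(N)$ is the $\Hom$ complex in the category of Galois motives (\cite{vo2}, Prop.~4.5), and $\oh_V(N)$ is the $\Hom$ complex from $\hat RV$ to $TN$ (\emph{loc.\ cit.}, Lemma 2.5). The lemma is now a restatement of Theorems 1 and 2 of \cite{vo2}.
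\end{proof}

Let $F$ be $h_V$ or $\oh_V$. A class $f\in H^iF(M)$ induces a morphism of Hodge structures $H_i(V)\to TM$. We call $f\in H^0F(M)$ \emph{null} if this morphism is zero. For $F=h_V$ this notion is algebraic. Indeed, by \S\ref{gen}(iv), $f$ is null if and only if a nonzero multiple of its image in $\Hom_{\et}(V_\ok,M_\ok)$ is divisible by every positive integer. Let $\nu\subset\cH^0F$ be the sheaf of null classes, and put
$$F^\tau=\cone(\nu\to\tau^{\geq 0}F).$$
This object lies in $\cF^{\geq 0}$, and the fiber of $F\to F^\tau$ lies in $\cF^{\leq 0}$. Consequently:
\begin{itemize}
\item[($*$)] a morphism from $F$ to an object of $\cF^{\geq 0}$ which kills the null classes factors through $F^\tau$, and the space of factorizations is contractible.
\end{itemize}

\begin{Th}\label{th1}
For $V\in\cL$ the functors $h_V^\tau$ and $\oh{}_V^\tau$ are representable by objects $L(V)\in\cD(k)$ and $\oL(V)\in\cD(\bC)=D^b(MHS_1)$. The morphism (\ref{cmp}) induces an isomorphism of additive functors $T\circ L\simeq\oL$.
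\end{Th}

The proof takes up the rest of this section.

\subsection{Approximations.}
In this subsection $k=\ok$. We call $F\in\cF$ \emph{small} if $F\in\cF^{\leq 0}$ and $F/m\in\cF^{\leq -1}$ for every $m\geq 1$. Given the first condition, the second says that the sheaf $\cH^0F$ is divisible. Small functors are closed under extensions, and every object of $\cF^{\leq -1}$ is small.

Let $N\in\cD(k)$. A class $u\in H^0h_V(N)$ gives three morphisms
$$y_N\to h_V,\qquad y_{N_\bC}\to\oh_V,\qquad RV_\bQ\to TN_\bQ.$$
Let $\varphi_u$ and $\overline\varphi_u$ be the cones of the first two, and let $Z_u$ be the fiber of the third. We call $u$ an \emph{approximation} of $V$ if $\varphi_u$ and $\overline\varphi_u$ are small and $H_i(Z_u)$ is negligible for all $i\geq 0$.

\begin{lm}\label{efface}
Let $V=V_j(X)$, where $X$ is smooth, projective and connected and $j\leq 1$, and let $M$ be a 1-motive. Then $\Hom(V,M[i])_\bQ=0$ for $i\geq 2$. Every $f\in\Hom(V,M[1])_\bQ$ with $H_1(f)=0$ is effaceable.
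\end{lm}
\begin{proof}
We work with rational coefficients. For the second claim it suffices to factor $f$ as $V\to N\to M[1]$, with $N\in\cD(k)\otimes\bQ$ and $H_1(V)\to H_1(N)$ surjective. Indeed, the second map then vanishes on $H_1(N)$. So it comes from $\Ext^1(H_0N,M)$ and is effaceable.

Let $j=1$. Then $V[1]$ is a Chow motive, so $\Hom(V,\operatorname{Gr}^W_{-q}M[i])=0$ for $i\geq q$. This gives the first claim, and shows that $f$ factors through $W_{-2}M[1]=\bQ(1)[1]^r$. Now $\Hom(V,\bQ(1)[1])=CH_0(X)_\bQ$. Choose a connected smooth projective curve $C\to X$ whose image contains the supports of the $r$ zero-cycles. Then $f$ factors through $N=V_1(C)=M(C)[-1]$, and $H_1(V)=H_1(N)=\bQ(1)$.

Let $j\leq 0$. Then $\Hom(V,M[i])=\Hom(\bQ,V^*\otimes M[i])$, and $V^*$ is a summand of $M(X\times\bG_m^{-j})$. Both $V^*$ and $M[1]$ are complexes of sheaves with transfers in non-positive degrees, which gives the first claim. Each of them receives a map from a sum of motives of smooth varieties that is surjective on the zeroth cohomology sheaf. The tensor product is right exact, and every closed point of a product of varieties is a product of points. Hence the map
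$$\Hom(\bQ,V^*)\otimes\Hom(\bQ,M[1])\to\Hom(\bQ,V^*\otimes M[1])$$
is surjective. This means that $f$ factors through some $N=\bQ^r$.
\end{proof}

\begin{lm}\label{gens}
If $X$ is smooth and projective, then $V=V_j(X)$ has an approximation.
\end{lm}
\begin{proof}
We may assume $X$ connected. The motive $P=V[j]$ is a Chow motive, and $H_i(V)=H^{j-i}(X,\bZ(j))$ is pure of weight $-j-i$. For $M$ pure of weight $-q$ we have
\begin{equation}\label{range}
H^ih_V(M)=\begin{cases}\Hom_{\et}(V,M[i]), & i\leq\max(q,1)-j,\\ 0, &\text{otherwise,}\end{cases}
\end{equation}
and similarly for $\oh_V$. So for $j\geq 3$ we can take $N=0$.

Let $j=2$. The only groups (\ref{range}) with $i\geq 0$ are those with $i=0$, $q=2$. Consider the maps
$$\Hom_{\et}(V,\bZ(1))\to\Hom_{D^b(MHS)}(RV,\bZ(1))\to H_2(X,\bZ(-1)).$$
By the Lefschetz $(1,1)$ theorem and the hard Lefschetz theorem, the rational Hodge classes in the last group are algebraic. So, by \S\ref{gen}(iv), the first two groups have the same image in the last, and both kernels are divisible. Let $u:V\to N=\bZ(1)^r$ be a morphism whose components generate this image. For pure $M$ the complexes $\varphi_u(M)$ and $\overline\varphi_u(M)$ lie in degrees $\leq 0$ and have divisible $H^0$. Hence $\varphi_u$ and $\overline\varphi_u$ are small. The structure $H_0(Z_u)$ is the transcendental part of $H^2(X,\bQ(2))$, and $H_i(Z_u)$ has weight $\leq -3$ for $i>0$. Thus $u$ is an approximation.

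Let $j\leq 1$. Define $K\in\cD(k)$ to be $0$ if $j<0$, to be $\bZ$ if $j=0$, and to be
$$\bZ(1)[2]\ \oplus\ [0\to\Pic^0X][1]\ \oplus\ (\Lambda_1\to\Lambda_0)$$
if $j=1$. Here $\Lambda_1\to\Lambda_0$ is a free resolution of the torsion subgroup of $H^2(X,\bZ(1))$.

We claim that the \'etale motive of $P$ splits as $K\oplus P'$, where the integral homology of $V'=P'[-j]$ lies in degrees $\leq -1$ and $H_{-1}(V')$ is torsion free. Such a splitting certainly exists for $RP$ in $D(\bZ)$. For the first two summands of $K$, and for $K=\bZ$, the inclusion and the projection are rationally algebraic. Indeed, they are given by the classes of $X$ and of a point, and by Hodge classes of codimension one and of dimension one on products of $X$ with curves. For the last summand they are torsion. By \S\ref{gen}(iv) they lift to morphisms of \'etale motives. On each summand the composition is the identity, because the Betti realization is faithful on its endomorphisms. Splitting off the summands one at a time proves the claim.

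As objects of $\cF$, the functors $h_P$ and $\oh_P$ depend only on the \'etale motive of $P$, so they split accordingly. The summands corresponding to $K$ are $y_K$ and $y_{K_\bC}$. To see this, note that the groups retained by our truncation are the groups $\Hom$ between pure 1-motives, the groups $\Ext^1$ which lower the weight, and some groups which vanish. They are the same for \'etale motives, for Hodge structures, and in $\cD$ (\S\ref{gen}(ii), (iii)).

Let $u:V\to N=K[-j]$ be the projection. Then $Z_u=RV'_\bQ$ has no homology in degrees $\geq 0$. For pure $M$ the group $H^i\varphi_u(M)$ is either $\Hom_{\et}(V',M[i])$ or zero. Since $\Hom_{D(\bZ)}(RV',(TM/m)[i])=0$ for $i\geq 0$, this group is divisible for $i=0$ and uniquely divisible for $i\geq 1$. Hence $\varphi_u/m\in\cF^{\leq -1}$. Lemma \ref{efface} shows that $\varphi_u\otimes\bQ\in\cF^{\leq 0}$. These two facts imply that $\varphi_u$ is small. The argument for $\overline\varphi_u$ is the same, except that here $\Hom(RV',TM[i])$ vanishes for $i\geq 1$ because $MHS$ has homological dimension $1$.
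\end{proof}

\begin{pr}\label{approx}
Every $V\in\cL$ has an approximation.
\end{pr}
\begin{proof}
For effective $V$ take $N=\LAlb V$. Both cones vanish by Lemma \ref{effective}, and $H_i(Z_u)$ is the kernel of $H_i(V)_\bQ\to (H_i(V)_\bQ)_{\leq 1}$. If $u$ is an approximation of $V$, then $u[-1]$ is an approximation of $V[-1]$. By Lemma \ref{gens} it remains to treat a triangle $V'\to V\to V''$ in which $V'$ and $V''$ have approximations $(N',u')$ and $(N'',u'')$.

Consider the composition
$$\delta:y_{N'}[-1]\to h_{V'}[-1]\to h_{V''}.$$
Its source is compact and $\varphi_{u''}\in\cF^{\leq 0}$. So the induced map $y_{N'}[-1]\to\varphi_{u''}$ factors through some $y_K$, where $K$ is an iterated extension of objects $M[-i]$ with $i\geq 0$. The fiber product of $h_{V''}$ and $y_K$ over $\varphi_{u''}$ is an extension of $y_K$ by $y_{N''}$. Hence it has the form $y_{N_1}$, where $K\to N_1\to N''$ is a triangle.

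The projection $u_1:y_{N_1}\to h_{V''}$ is again an approximation. Indeed,
$$\varphi_{u_1}=\cone(y_K\to\varphi_{u''}),\qquad \overline\varphi_{u_1}=\cone(y_{K_\bC}\to\overline\varphi_{u''})$$
are small, and the triangle $Z_{u_1}\to Z_{u''}\to TK_\bQ$ shows that $H_i(Z_{u_1})\subset H_i(Z_{u''})$ for $i\geq 0$.

By construction $\delta$ lifts to $y_{N_1}$, so we have a commutative square
$$\xymatrix{y_{N'}[-1]\ar[r]\ar[d]_{u'[-1]}& y_{N_1}\ar[d]^{u_1}\\ h_{V'}[-1]\ar[r]& h_{V''}.}$$
Taking cones of the rows gives a morphism $u:y_N\to h_V$. Each of $\varphi_u$, $\overline\varphi_u$, $Z_u$ is an extension of the corresponding objects for $u'$ and $u_1$. Thus $u$ is an approximation.
\end{proof}

\subsection{Proof of Theorem \ref{th1}.}
\emph{Step 1: representability for $k=\ok$.} Let $(N,u)$ be an approximation of $V$, and represent $N$ by a complex of 1-motives. Its quotient $\cdots\to N_1\to N_0$ is again an approximation. Indeed, passing to this quotient changes $\varphi_u$ and $\overline\varphi_u$ by extensions with objects of $\cF^{\leq -1}$, and replaces $H_i(Z_u)$, $i\geq 0$, by quotients. So we may assume that $N_i=0$ for $i<0$.

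Since $H_0(Z_u)$ is negligible, the map $H_1(V)_\bQ\to H_1(TN)_\bQ$ is surjective, and the map $H_0(V)_\bQ\to H_0(TN)_\bQ$ has negligible kernel. By \S\ref{gen}(iii) there are 1-motives $I$ and $C$ over $k$ such that $TI$ is the image of $H_0(V)$ in $H_0(TN)_\bQ$, and $TC$ is the image of $TN_0$ in $H_0(TN)_\bQ/TI_\bQ$. Put
$$L=(\cdots\to N_1\to N_0\to C),\qquad\text{so that}\quad y_L=\cone(y_C\to y_N).$$
We show that $y_L\simeq F^\tau$ for $F=h_V$. The proof that $y_{L_\bC}\simeq\oh{}_V^\tau$ is word for word the same.

A morphism $N\to M$ gives a null class in $H^0F(M)$ if and only if it factors through $C$. Hence $u$ induces a unique morphism $y_L\to F^\tau$, and this morphism is injective on $\cH^0$. As $\varphi_u\in\cF^{\leq 0}$, it is surjective on $\cH^1$ and bijective on $\cH^i$ for $i\geq 2$. It remains to show that the sheaves
$$Q_0=\coker(\cH^0y_N\to\cH^0F/\nu),\qquad Q_1=\ker(\cH^1y_N\to\cH^1F)$$
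vanish. They fit into an exact sequence
$$0\to Q_0\to\coker(\nu\to\cH^0\varphi_u)\to Q_1\to 0$$
whose middle term is divisible. So it is enough to check that each of them is killed by a positive integer.

Every morphism of Hodge structures $H_0(V)\to TM$ factors through $TI$, because the kernel of $H_0(V)_\bQ\to TI_\bQ$ is negligible. Thus $\cH^0F/\nu$ is a subsheaf of $y_I$. The map $\cH^0y_N\to y_I$ is rationally an epimorphism, since $I_\bQ$ is a subobject of $H_0(N_\bQ)$. So its image contains a nonzero multiple of $Id_I$. As $Id_I$ generates $y_I$, this multiple kills $Q_0$.

Rationally $N$ is the sum of its homology objects. Choose $N^\circ=\bigoplus M_i[i]$ and rational isomorphisms $a:N\to N^\circ$ and $b:N^\circ\to N$ with $ba=e\cdot Id$, $e\geq 1$. A section of $Q_1$ over $M$ induces the zero map $H_1(V)\to TM$, hence the zero map $H_1(TN)\to TM$. It is therefore killed by $b^*:\cH^1y_N\to\cH^1y_{N^\circ}=y_{M_1}$. It follows that $eQ_1=a^*b^*Q_1=0$.

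\smallskip
\emph{Step 2: the comparison.} The functors $h^\tau_V$ and $\oh{}^\tau_V$ are functorial and additive in $V$, and so are the objects $L(V)$ and $\oL(V)$ that represent them. By ($*$), the morphism (\ref{cmp}) induces a natural morphism $h^\tau_V(-)\to\oh{}^\tau_V((-)_\bC)$. By Yoneda's lemma this is a natural morphism $\oL(V)\to L(V)_\bC$. The identifications of Step 1 are the unique ones compatible with $u$. Under them this morphism is the identity of $L_\bC$.

\smallskip
\emph{Step 3: descent.} Let $k$ be arbitrary, and let $\beta:\cF(k)\to\cF(\ok)$ be the colimit preserving functor with $\beta(y_N)=y_{N_\ok}$. For a finite extension $k'/k$, Weil restriction is right adjoint to base change, and $\cD(\ok)$ is the colimit of the categories $\cD(k')$ (see the proof of \cite{vo2}, Prop.~4.4). Hence
$$(\beta F)(M)=\operatorname{colim}_{k'}F(\Res_{k'/k}M'_{k'}),$$
where $M'$ is a model of $M$ over a finite extension of $k$. So $\beta$ is $t$-exact. It kills no nonzero sheaf, because $M\to\Res_{k'/k}M_{k'}$ is an admissible monomorphism for every $M\in\cM_1(k)$.

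The colimit of $R\Gamma_{\et}(\spec k',E^\natural(P,M))$ is the stalk of $E^\natural(P,M)$, because $E^\natural(P,M)\otimes\bQ/\bZ$ is bounded below. Thus $\beta h_V=h_{V_\ok}$. Nullity is tested over $\ok$ and is Galois invariant, so $\beta$ also preserves $\nu$. Therefore $\beta(h^\tau_V)=h^\tau_{V_\ok}$. The theorem now follows from Steps 1 and 2 and the next claim.

\emph{If $F\in\cF(k)$ is bounded below and $\beta F$ is representable, then $F$ is representable.}

Let $\beta F=y_K$, where $K$ is a complex in homological degrees $[s,t]$. We use induction on $t-s$. If $t=s$, we may assume that $F$ is a sheaf and $K$ is a 1-motive. Then $K$ and its universal section are defined over a finite Galois extension $k'$, and they represent the base change of $F$ to $k'$. Hence $K$ acquires a descent datum and descends to a 1-motive $M$ over $k$. The universal section descends by left exactness of $F$, and it gives an isomorphism $y_M\simeq F$.

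Let $t>s$. The projection $K\to K_t[t]$ is a class in $H^t(\beta F)(K_t)$. It comes from a class in $H^tF(M)$, where $M$ is the Weil restriction of a model of $K_t$. Write $M_\ok=K_t\oplus M''$, and put $F'=\cone(y_M[-t]\to F)$. Then $\beta F'$ is represented by an extension of the complex $K_{t-1}\to\cdots\to K_s$ by $M''[t-1]$. Since $\cM_1(\ok)$ has homological dimension $1$, this extension is isomorphic to a complex in degrees $[s,t-1]$. By induction $F'$ is representable, and hence so is $F$. \qed

\section{The Albanese functor}

\subsection{A weak Lefschetz theorem.}
We need to know that for effective motives the truncation $F\mapsto F^\tau$ does nothing at generic points.

\begin{lm}\label{lef}
Every integral variety of dimension $d$ has a smooth affine dense open subset $U$ such that, for $V=V_d(U)$, the morphisms $h_V\to h^\tau_V$ and $\oh_V\to\oh{}^\tau_V$ are isomorphisms.
\end{lm}
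\begin{proof}
Take $U=X-(D\cup H)$, where $X$ is smooth and projective, $D$ is a divisor with strict normal crossings, and $H$ is a hyperplane section transversal to all strata of $D$. By Step 3 above we may assume that $k=\ok$. The motive $V=M^c(U)[-d]$ is effective. So $\oh_V=h_{V_\bC}$ by Lemma \ref{effective}, and it suffices to treat $h_V$.

The motive $V$ is an iterated extension of motives $W=M(Z,Z\cap H)[-\dim Z]$, where $Z$ is a closed stratum of $(X,D)$. By the weak Lefschetz theorem $H_i(W)=0$ for $i<0$. Let $M$ be a 1-motive. By \S\ref{gen}(iv), the group $\Hom_{\et}(W,M[i])$ is uniquely divisible for $i<0$ and torsion free for $i=0$. Rationally it equals $\Hom(\LAlb W,M[i])_\bQ$, which vanishes for $i<0$ by (\ref{old}). So the group itself vanishes for $i<0$.

If $M$ is pure, then $h_W(M)$ is, up to shift, the fiber of a map between two complexes truncated in the same degree. Hence $H^ih_W(M)$ is a subgroup of $\Hom_{\et}(W,M[i])$ for every $i$. Taking extensions in both variables, we find for every $M$ that $H^ih_V(M)$ vanishes for $i<0$ and is torsion free for $i=0$.

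Finally, $H_i(V)=0$ for $i<0$. So (\ref{old}) gives $H^0h_V(M)_\bQ=\Hom(H_0(V),TM)_\bQ$. Thus null classes are torsion, and therefore zero.
\end{proof}

\subsection{The Deligne conjecture.}
For $V\in\cL$ the Hodge structures $H_i(V)$, $i\geq 0$, are effective, since this holds for the generators of $\cL$. Let $\tau_{\geq 0}RV$ be the truncation of $RV$ which retains them. Using Proposition \ref{loc} and Theorem \ref{th1} we define exact functors on $DM_{\gm}(k)$:
$$\LAlb^+=L^+,\qquad \oLAlb^+=\oL{}^+,\qquad R^{\eff}=(\tau_{\geq 0}R)^+.$$
Formula (\ref{bo}) holds by construction, and $\tau_{\geq 0}R\to R$ induces a morphism $R^{\eff}\to R$.\footnote{For $k\neq\bC$ the Zariski localization is performed on $X$ itself. Thus in (\ref{bo}) the Zariski site of $X_\bC$ is understood to consist of the open subsets defined over $k$. The description in degree $2p$ by cycles refers to $k=\bC$.}

\begin{Th}\label{mth}
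Let $k$ be a subfield of $\bC$.
\begin{enumerate}[(a)]
\item The functor $\LAlb^+:DM_{\gm}(k)\to\Ind\cD(k)$ does not depend on the embedding of $k$. There is an isomorphism $T\circ\LAlb^+\simeq\oLAlb^+$ of exact functors $DM_{\gm}(k)\to\Ind D^b(MHS_1)$.
\item On $DM^{\eff}_{\gm}(k)$ one has $\LAlb^+\simeq\LAlb$ and $\oLAlb^+\simeq\oLAlb\circ\hat R$.
\item There is a natural morphism $R^{\eff}(V)\to T\LAlb^+(V)$ in $\Ind D^b(MHS)$. After tensoring with $\bQ$ it identifies the target with $(R^{\eff}(V)_\bQ)_{\leq 1}$. In other words, diagram (\ref{diag}) commutes.
\item The morphism $R^{\eff}(V)\to R(V)$ is an isomorphism if $V$ is effective. If $V\in\cL$, it is an isomorphism on $H_i$ for all $i\geq 0$.
\end{enumerate}
\end{Th}
\begin{proof}
(a) The embedding enters neither the definition of $h_V$ nor the algebraic description of null classes. The isomorphism follows from Theorem \ref{th1} and Proposition \ref{loc}(a).

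(b) Let $\cC\subset\cF(k)^{op}$ be the stable subcategory generated by $\cD(k)$ and the objects $h_V$. View $V\mapsto h_V$ as an exact functor $h:DM_{\gm}(k)\to\cC$. The maps $h_V\to h_V^\tau$ form a morphism $L\to h$ of functors $\cL\to\cC$. By Proposition \ref{loc}(a) it induces a morphism $\LAlb^+\to h$. By Lemma \ref{lef} and Proposition \ref{loc}(b), this is an isomorphism on effective motives. There $h=\LAlb$ by Lemma \ref{effective}. The proof for $\oLAlb^+$ is the same.

(c) For $V\in\cL$ put $G_V=\RHom_{MHS}(\tau_{\geq 0}RV,T(-))$. This functor lies in $\cF(\bC)^{\geq 0}$, and $H^0G_V(M)=\Hom(H_0(V),TM)$. By ($*$) the morphism $\oh_V\to G_V$ factors naturally through $\oh{}^\tau_V=y_{\oL(V)}$. This gives a natural morphism
\begin{equation}\label{unit}
\tau_{\geq 0}RV\to\oL(V).
\end{equation}
Rationally $RV$ is the sum of $\tau_{\geq 0}RV$ and $\tau_{\leq -1}RV$. The second summand contributes to $\oh_V\otimes\bQ$ only in degrees $\leq 0$, and in degree $0$ it contributes exactly the null classes. Hence $\oh{}^\tau_V\otimes\bQ=G_V\otimes\bQ$. This means that (\ref{unit}) identifies $\oL(V)_\bQ$ with $(\tau_{\geq 0}RV_\bQ)_{\leq 1}$. Now apply the operation $(-)^+$, which commutes with the exact functor $(-)_{\leq 1}$, and use (a).

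(d) An affine variety of dimension $d$ has no cohomology above degree $d$. So the first claim follows from Proposition \ref{loc}(b). For $V=V_j(X)$ the cone of $R^{\eff}(V)\to R(V)$ is $R\Gamma_{\Zar}(X,\tau_{>j}R\pi_*\bZ(j))[j]$, whose homology lies in degrees $\leq -1$. This property is stable under extensions and under $[-1]$. It therefore holds for all $V\in\cL$, which gives the second claim.
\end{proof}

For an arbitrary variety $X$ put $H^m_{\eff}(X,p)=H_{-m}\big(R^{\eff}(M(X)^*(p))_\bQ\big)$. For smooth $X$ this is $H^m_{\Zar}(X,\tau_{\leq p}R\pi_*\bQ(p))$. Taking homology in Theorem \ref{mth}(c) we get the following.

\begin{cor}\label{cor}
Let $X$ be a variety over $k$, and let $m,p$ be any integers. The maximal 1-motivic quotient of $H^m_{\eff}(X,p)$ is the Hodge realization of the ind-1-motive up to isogeny
$$H_{-m}\big(\LAlb^+(M(X)^*(p))_\bQ\big),$$
which is defined algebraically over $k$.
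\end{cor}

By Lemma \ref{inL} and Theorem \ref{mth}(d), one has $H^m_{\eff}(X,p)=H^m(X,\bQ(p))$ if $p\geq\dim X$ or $p\geq m$. The first case is the one covered by (\ref{old}). The case $p=m$ gives the structures denoted $II_m$ in \cite{d}. For $k=\bC$ and $X$ smooth and projective, $H^3_{\eff}(X,2)$ is the coniveau one part of $H^3(X,\bQ(2))$ (\cite{bo}), and the corollary gives the algebraic intermediate Jacobian up to isogeny.

\begin{rem}\label{clemens}
Inductive limits cannot be avoided. More precisely, there is no functor $S:DM_{\gm}(\bC)\to D^b(MHS^\bQ_{\eff})$ with a morphism $S\to R_\bQ$ that is an isomorphism on the motive $\bZ$.

To see this, let $X$ be a very general quintic threefold and $P=M(X)^*(2)[4]$. The cycle map
$$CH^2(X)=\Hom(\bZ,P)\to\Hom(\bQ,RP_\bQ)$$
would factor through $\Hom(\bQ,SP)$. This space is an extension of a finite-dimensional space by $\Ext^1(\bQ,H_1SP)$. The latter maps to zero, because $H^3(X,\bQ(2))$ is irreducible and not effective. So the Abel--Jacobi image of $X$ would have finite rank, which contradicts the theorem of Clemens \cite{c}.
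\end{rem}

\begin{rem}\label{limits}
For $p<\min(m,\dim X)$ our results concern $H^m_{\eff}(X,p)$ and its image in $H^m(X,\bQ(p))$. We do not identify this image in terms of the Hodge structure $H^m(X,\bQ(p))$ alone. For a smooth projective complex variety the image is the part of coniveau $m-p$ (\cite{bo}), and the assertion that it is the largest effective substructure is the generalized Hodge conjecture.
\end{rem}

\end{document}
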